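\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title[A pointwise proof of the orthonormal Sobolev estimate]{A pointwise proof of the orthonormal\\ Sobolev estimate with fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Hardy--Littlewood--Sobolev inequality for orthonormal functions and Frostman measures, due to Bez, Rogers and Toyoshima. A power of the density is bounded pointwise by an explicit integral, which is then integrated using Fubini's theorem. No frequency decomposition, interpolation, duality or maximal function is needed. The argument reaches the Lorentz endpoint, and it contains a proof of Adams' inequality for single functions.
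\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $0<s<d/2$. The operator $D^{-s}$, with Fourier multiplier $|\xi|^{-s}$, acts on Schwartz functions as the Riesz potential
\begin{equation}\label{riesz}
D^{-s}f(x)=c_{d,s}\int_{\R^d}\frac{f(y)}{|x-y|^{d-s}}\,dy;
\end{equation}
see \cite[Chapter V, \S1]{St}. We are interested in the size of these potentials on fractal sets. Thus we fix $0<\alpha\le d$ and a nonnegative Borel measure $\mu$ on $\R^d$ with finite Frostman constant
$$
[\mu]_\alpha:=\sup_{x\in\R^d,\,r>0}r^{-\alpha}\mu\big(B(x,r)\big).
$$

For one function, the basic estimate goes back to Adams \cite{A}.

\begin{theoremA}
Suppose that $2<q<\infty$ and $s=d/2-\alpha/q$. Then every $f\in L^2(\R^d)$ satisfies
$$
\|D^{-s}f\|_{L^q(d\mu)}\le C_{d,\alpha,q}\,[\mu]_\alpha^{1/q}\|f\|_{L^2(\R^d)}.
$$
\end{theoremA}

Lieb \cite{L} treated orthonormal functions when $\mu$ is Lebesgue measure. The following extension to Frostman measures is the main theorem of Bez, Rogers and Toyoshima \cite[Theorem 1.1]{BRT}, and our purpose is to give a simpler proof of it.

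\begin{theorem}\label{main}
Suppose that $2\le p<q<\infty$ and $s=d/2-\alpha/q$. Then every orthonormal sequence $(f_j)_j$ in $L^2(\R^d)$ and every $\gamma\in\ell^{p/2}(\C)$ satisfy
$$
\bigg\|\sum_j\gamma_j|D^{-s}f_j|^2\bigg\|_{L^{q/2}(d\mu)}\le C_{d,\alpha,p,q}\,[\mu]_\alpha^{2/q}\|\gamma\|_{\ell^{p/2}}.
$$
\end{theorem}

The proof in \cite{BRT} starts from a frequency localised estimate for two Frostman measures. This leads to a weak-type bound for the density and, via Marcinkiewicz interpolation, to a Lorentz refinement of Theorem~A. The two are then dualised and combined by analytic interpolation in Lorentz spaces. We will instead prove the following strong-type bound directly. Theorem~\ref{main} follows from it by the triangle inequality, and Theorem~A is the case $N=1$.

\begin{theorem}\label{equal}
Suppose that $2<q<\infty$ and $s=d/2-\alpha/q$. Then any orthonormal $f_1,\ldots,f_N\in L^2(\R^d)$ satisfy
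$$
\int_{\R^d}\bigg(\sum_{j=1}^N|D^{-s}f_j|^2\bigg)^{q/2}d\mu\le C_{d,\alpha,q}\,[\mu]_\alpha N.
$$
\end{theorem}

This allows $\ell^{p/2}$ to be replaced by the larger space $\ell^{q/2,1}$ in Theorem~\ref{main}, as in Lieb's inequality. That endpoint is not stated in \cite{BRT}, but we do not claim it as new. It can be deduced, by duality and the variational principle, from the eigenvalue bound of Rozenblum and Tashchiyan \cite{RT}, whose proof combines Theorem~A with Poincar\'e inequalities and a Besicovitch covering.

Our argument follows the pattern of Hedberg's proof \cite{H} of the Hardy--Littlewood--Sobolev inequality: the kernel is cut at a radius which is optimised at each point. For the far part, Bessel's inequality gives a bound independent of $N$. This use of orthonormality is taken from Rumin \cite{R}, Frank \cite{F}, Nam \cite{N} and \cite{BRT}, where it is applied to the low frequencies. For the near part, we compare the size of the functions with the distance to the singularity, a truncation in the spirit of Cwikel \cite{C}. The ingredient that appears to be new is the resulting majorant \eqref{W}, which takes the place of Hedberg's maximal function. It is an ordinary integral, so that it can be integrated against $\mu$ by changing the order of integration.

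The whole proof is contained in the third and fourth sections. In the fifth, which is independent of them, we give a short proof of the version with derivatives on both sides, \cite[Theorem 1.2]{BRT}. In the last section we recover the bound of Rozenblum and Tashchiyan.

\section{Notation}

We write $A\ls B$ if $A\le CB$, with $C$ depending only on $d$, $\alpha$ and the exponents in the statement at hand. In particular, $C$ never depends on $\mu$, $N$ or the functions. The conjugate exponent of $q$ is $q'=q/(q-1)$. Functions in $L^2(\R^d)$ are taken to be Borel and finite everywhere. Note that $\mu$ is $\sigma$-finite and has no atoms.

When $q>2$ and $s=d/2-\alpha/q$, we have $0<s<d/2$ and the kernel in \eqref{riesz} is $|x-y|^{-d/2-\alpha/q}$. We use \eqref{riesz} to define $D^{-s}f$ for all $f\in L^2(\R^d)$. The proof will show that the integral converges absolutely for $\mu$-almost every $x$ and defines a bounded operator $L^2(\R^d)\to L^q(d\mu)$. It is therefore the unique continuous extension of the Fourier multiplier from the Schwartz class.

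\section{Proof of Theorem~\ref{equal}}

Let $F:=\big(\sum_{j=1}^N|f_j|^2\big)^{1/2}$, so that $\int F^2=N$. Abbreviating $r=|x-y|$, we define
\begin{equation}\label{W}
W(x):=\int_{\R^d}\frac{F(y)}{r^{d/2+\alpha}}\,\min\big\{1,\,r^dF(y)^2\big\}^{1/q'}\,dy.
\end{equation}
The theorem is immediate from the next two lemmas, the second of which also shows that $W$ is finite $\mu$-almost everywhere.

\begin{lemma}\label{pointwise}
If $W(x)<\infty$, then the integrals $D^{-s}f_j(x)$ converge absolutely and
$$
\bigg(\sum_{j=1}^N|D^{-s}f_j(x)|^2\bigg)^{q/2}\ls W(x).
$$
\end{lemma}

\begin{proof}
We cut the integrals at $r=R$, with $R>0$ to be chosen. The far part of the kernel is square integrable, so Bessel's inequality gives
\begin{equation}\label{far}
\bigg(\sum_{j=1}^N\bigg|\int_{r\ge R}\frac{f_j(y)\,dy}{r^{d/2+\alpha/q}}\bigg|^2\bigg)^{1/2}
\le\bigg(\int_{r\ge R}\frac{dy}{r^{d+2\alpha/q}}\bigg)^{1/2}\ls R^{-\alpha/q}.
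\end{equation}

For $0<r<R$, we claim that
$$
F(y)\le r^{-d/2}\Big(\frac rR\Big)^{\alpha/2}+F(y)\Big(\frac Rr\Big)^{\alpha/q'}\min\big\{1,\,r^dF(y)^2\big\}^{1/q'}.
$$
Indeed, if $r^dF(y)^2\le(r/R)^\alpha$, then the first term is at least $F(y)$. Otherwise the minimum exceeds $(r/R)^\alpha$, and the second term is at least $F(y)$. Using Minkowski's inequality in $\C^N$, followed by the claim, we obtain
\begin{equation}\label{near}
\begin{aligned}
\bigg(\sum_{j=1}^N\bigg(\int_{r<R}\frac{|f_j(y)|\,dy}{r^{d/2+\alpha/q}}\bigg)^2\bigg)^{1/2}
&\le\int_{r<R}\frac{F(y)\,dy}{r^{d/2+\alpha/q}}\\
&\le R^{-\alpha/2}\int_{r<R}\frac{r^{\alpha/2-\alpha/q}}{r^{d}}\,dy+R^{\alpha/q'}W(x)\\
&\ls R^{-\alpha/q}+R^{\alpha/q'}W(x),
\end{aligned}
\end{equation}
where the last integral converges because $q>2$.

This proves the absolute convergence. As $F$ is not almost everywhere zero, we have $W(x)>0$ and we may take $R=W(x)^{-1/\alpha}$. Then \eqref{far} and \eqref{near} are both bounded by a constant multiple of $W(x)^{1/q}$, and it remains to add them.
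\end{proof}

\begin{lemma}\label{integral}
We have $\int_{\R^d}W\,d\mu\ls[\mu]_\alpha N$.
\end{lemma}

\begin{proof}
Fix $y$ with $F(y)>0$ and let $\ell:=F(y)^{-2/d}$. For $k\in\Z$, the annulus $\{x:2^{k-1}\ell\le r<2^k\ell\}$ has $\mu$-measure at most $[\mu]_\alpha(2^k\ell)^\alpha$, and on it $r^dF(y)^2\le2^{kd}$. Since $\ell^{-d/2}=F(y)$, summing over the annuli gives
\begin{align*}
\int_{\R^d}\frac{F(y)}{r^{d/2+\alpha}}\min\big\{1,\,r^dF(y)^2\big\}^{1/q'}d\mu(x)
&\ls[\mu]_\alpha F(y)^2\sum_{k\in\Z}2^{-kd/2}\min\big\{1,2^{kd/q'}\big\}\\
&\ls[\mu]_\alpha F(y)^2.
\end{align*}
The series converges because $1/q'>1/2$. The same bound is trivial when $F(y)=0$. We now integrate in $y$ and apply Fubini's theorem.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By homogeneity we may assume that $\|\gamma\|_{\ell^{p/2}}=1$. Then the set $J_t:=\{j:|\gamma_j|>t\}$ is empty for $t\ge1$, and $\#J_t\le t^{-p/2}$ for $0<t<1$. Moreover,
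$$
\sum_j|\gamma_j|\,|D^{-s}f_j|^2=\int_0^1\sum_{j\in J_t}|D^{-s}f_j|^2\,dt.
$$
Applying Minkowski's inequality in $L^{q/2}(d\mu)$, and then Theorem~\ref{equal} to each of the finite families $(f_j)_{j\in J_t}$, we find that
$$
\bigg\|\sum_j|\gamma_j|\,|D^{-s}f_j|^2\bigg\|_{L^{q/2}(d\mu)}
\ls[\mu]_\alpha^{2/q}\int_0^1(\#J_t)^{2/q}\,dt
\le[\mu]_\alpha^{2/q}\int_0^1t^{-p/q}\,dt.
$$
The last integral is finite because $p<q$, and the theorem is proved. \qed

\medskip

As $\int_0^\infty(\#J_t)^{2/q}\,dt$ is comparable to $\|\gamma\|_{\ell^{q/2,1}}$, the first inequality in the last display is the Lorentz endpoint mentioned in the introduction.

\section{Derivatives on both sides}

Nothing in this section is needed for Theorem~\ref{main}. When there are derivatives on the right-hand side, it is more convenient to construct the majorant from frequency pieces. With the unitary Fourier transform and $A_k:=\{\xi:2^{k-1}\le|\xi|<2^k\}$, we interpret $D^{-s_1}f$ as the sum of the continuous functions $(|\cdot|^{-s_1}1_{A_k}\widehat f\,)^\vee$ over $k\in\Z$. The proof shows that this sum converges absolutely $\mu$-almost everywhere.

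The following result upgrades \cite[Theorem 3.1]{BRT} from weak to strong type. We use the same two inputs as that paper, Bessel's inequality and a trace bound for band-limited functions. They are combined by the pointwise summation familiar from Jawerth's embedding theorem \cite{J}. For a Littlewood--Paley proof in the case of Lebesgue measure and $s_1=0$, see Sabin \cite{Sa}.

\begin{theorem}\label{both}
Suppose that $s_1<d/2$ and $q:=2(\alpha+2s_2)/(d-2s_1)>2$. Then any orthonormal $f_1,\ldots,f_N\in L^2(\R^d)$, with $D^{s_2}f_j\in L^2(\R^d)$, satisfy
$$
\int_{\R^d}\bigg(\sum_{j=1}^N|D^{-s_1}f_j|^2\bigg)^{q/2}d\mu\ls[\mu]_\alpha\sum_{j=1}^N\|D^{s_2}f_j\|_{L^2(\R^d)}^2.
$$
\end{theorem}

\begin{proof}
Let $\lambda:=d/2-s_1>0$, so that $\lambda q=\alpha+2s_2$, and put
$$
u_{j,k}:=\big(|\cdot|^{-s_1}1_{A_k}\widehat f_j\big)^\vee,\qquad
a_k:=\bigg(\sum_{j=1}^N|u_{j,k}|^2\bigg)^{1/2},\qquad
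G:=\sum_{k\in\Z}2^{k\lambda(q-2)}a_k^2.
$$
Since the $\widehat f_j$ are orthonormal, Bessel's inequality gives $a_k^2\le\int_{A_k}|\xi|^{-2s_1}d\xi\ls2^{2k\lambda}$. By definition we also have $a_k\le2^{-k\lambda(q/2-1)}G^{1/2}$. Using the first bound when $2^{k\lambda}\le G^{1/q}$, and the second otherwise, we obtain
$$
\bigg(\sum_{j=1}^N|D^{-s_1}f_j|^2\bigg)^{1/2}\le\sum_{k\in\Z}a_k\ls G^{1/q}.
$$

To integrate $G$, let $\psi_k:=2^{kd}\psi(2^k\cdot)$, where $\psi$ is a Schwartz function with $\widehat\psi=(2\pi)^{-d/2}$ on the unit ball. Then $u_{j,k}=u_{j,k}*\psi_k$, so that $|u_{j,k}|^2\ls|u_{j,k}|^2*|\psi_k|$ by the Cauchy--Schwarz inequality. For every $y$, the decay of $\psi$ gives
$$
\int_{\R^d}|\psi_k(x-y)|\,d\mu(x)\ls2^{kd}\sum_{i\ge0}2^{-i(d+1)}\mu\big(B(y,2^{i-k})\big)\ls[\mu]_\alpha2^{k(d-\alpha)}.
$$
Hence, by the theorems of Fubini and Plancherel,
$$
\int_{\R^d}G\,d\mu\ls[\mu]_\alpha\sum_{j=1}^N\sum_{k\in\Z}2^{k(\lambda(q-2)+d-\alpha-2s_1)}\int_{A_k}|\widehat f_j(\xi)|^2\,d\xi.
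$$
The exponent of $2$ equals $2ks_2$, which completes the proof.
\end{proof}

For a Borel set $\Gamma$ and $\theta:=2/q$, H\"older's inequality now gives the trace estimate of \cite[Theorem 1.2]{BRT}:
$$
\sum_{j=1}^N\int_\Gamma|D^{-s_1}f_j|^2\,d\mu\ls[\mu]_\alpha^\theta\,\mu(\Gamma)^{1-\theta}\bigg(\sum_{j=1}^N\|D^{s_2}f_j\|_{L^2(\R^d)}^2\bigg)^\theta.
$$

\section{Application to eigenvalue bounds}

Finally, we feed Theorem~\ref{equal} into Frank's counting argument \cite{F}, as is done with the weak-type bound in \cite[Section 6]{BRT}. This gives the estimate of Rozenblum and Tashchiyan \cite{RT} with a general weight $V$.

\begin{theoremB}
Suppose that $0<d-2s<\alpha$, and let $\kappa:=\alpha/(\alpha+2s-d)$ and $0\le V\in L^\kappa(d\mu)$. If the form $\|D^su\|_{L^2(\R^d)}^2-\int|u|^2V\,d\mu$ of $(-\Delta)^s-V\mu$ is negative definite on an $N$-dimensional subspace of $H^s(\R^d)$, then
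$$
N\ls[\mu]_\alpha^{\kappa-1}\int_{\R^d}V^\kappa\,d\mu.
$$
\end{theoremB}

\begin{proof}
Let $q:=2\alpha/(d-2s)>2$, so that $s=d/2-\alpha/q$ and $2/q=1-1/\kappa$. As $D^s$ is injective, the subspace has a basis $u_1,\ldots,u_N$ for which the $f_j:=D^su_j$ are orthonormal. By the negativity of the form, H\"older's inequality and Theorem~\ref{equal},
$$
N\le\int_{\R^d}\sum_{j=1}^N|D^{-s}f_j|^2\,V\,d\mu\ls\big([\mu]_\alpha N\big)^{1-1/\kappa}\|V\|_{L^\kappa(d\mu)}.
$$
Solving for $N$ gives the result.
\end{proof}

\end{document}
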